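\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Non-uniform dependence for CH by scaling]{Non-uniform dependence for the CH equation\\ on the line by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Himonas and Kenig that the CH solution map is not uniformly continuous in $H^s(\rr)$ for $s>3/2$. A solution carrying a narrow bump of momentum is compared with a slightly slower copy of itself, and a single test function tells the two apart. The proof needs no approximate solutions and no stability estimate, and it works in every ball of $H^s(\rr)$.
\end{abstract}

\maketitle

\section{Introduction}

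This note concerns the initial value problem for the Camassa--Holm (CH) equation
\begin{equation}\label{CH}
\p_tu+u\p_xu+\p_x(1-\p_x^2)^{-1}\Big[u^2+\frac12(\p_xu)^2\Big]=0,
\end{equation}
\begin{equation}\label{data}
u(x,0)=u_0(x),\qquad x\in\rr,\quad t\in\rr.
\end{equation}
The equation goes back to Fuchssteiner and Fokas \cite{ff} and, as a model for water waves, to Camassa and Holm \cite{ch}. It is locally well-posed in $H^s=H^s(\rr)$ for $s>3/2$ by the work of Li and Olver \cite{lo} and Rodr\'iguez-Blanco \cite{rb}. Himonas and Kenig \cite{hk} proved that in this range the dependence on the data is not uniformly continuous. We give a short proof of their theorem, in the following form.

\begin{theorem}\label{main}
Let $s>3/2$ and let $B$ be any open ball of $H^s$. There are $T>0$, $c>0$ and CH solutions $u_n,v_n\in C([-T,T];H^s)$ with initial values in $B$ such that
\begin{equation}\label{bounded}
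\sup_n\,\sup_{|t|\le T}\big(\|u_n(t)\|_{H^s}+\|v_n(t)\|_{H^s}\big)<\infty,
\end{equation}
\begin{equation}\label{close}
\lim_{n\to\infty}\|u_n(0)-v_n(0)\|_{H^s}=0,
\end{equation}
and
\begin{equation}\label{apart}
\liminf_{n\to\infty}\|u_n(t)-v_n(t)\|_{H^s}\ge c,\qquad 0<|t|\le T.
\end{equation}
Hence the solution map is not uniformly continuous from $B$ into $C([-T,T];H^s)$. If $0\in B$, then such sequences exist for every $T>0$.
\end{theorem}

The lower bound in \cite{hk} is a multiple of $|\sin t|$, which \eqref{apart} implies. The ``bounded sets'' of that paper are read here as balls, or sets containing one, since on a compact set every continuous map is uniformly continuous.

Before \cite{hk}, traveling waves had been used by Himonas and Misio\l ek \cite{hm} on the circle for $s\ge2$, and by Himonas, Misio\l ek and Ponce \cite{hmp} for $s=1$. On the line, for $s>3/2$, we know of three methods. Himonas and Kenig construct approximate solutions, estimate their distance to exact solutions in $H^1$, and interpolate with a higher norm. Li, Yu and Zhu \cite{lyz1,lyz2} expand the solution to first order in $t$ and control the remainder using norms of several orders. Their method also covers Besov spaces and, in \cite{lyz2}, arbitrary balls. Inci \cite{in} had earlier treated arbitrary balls of $H^s$, and his proof is the closest to ours. He adds a narrow bump to the data, and uses the transport of the momentum $m=u-\p_x^2u$ to show that a second, small perturbation displaces the bump by more than its width. This requires the analyticity of an exponential map on a group of Sobolev diffeomorphisms, its Taylor expansion, and estimates in $H^{s-2}$ for compositions and for functions with disjoint supports.

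We keep Inci's idea of displacing a bump, but obtain the displacement from the familiar symmetry
\begin{equation}\label{scaling}
u(x,t)\longmapsto\lambda u(x,\lambda t),
\end{equation}
which multiplies every term of \eqref{CH} by $\lambda^2$. Let $u_n$ carry a bump of momentum of width about $1/n$, moving at a speed of order one, and let $v_n$ be its image under \eqref{scaling} with $\lambda=1-n^{-1/2}$. At time $t$ the bump of $v_n$ lags behind by about $|t|n^{-1/2}$, which is much more than its width. So only one solution has to be studied. We also make the bump nonnegative and place it where there is no other momentum. It can then be detected by its integral, and there are no error terms.

Symmetries have served this purpose before. Comparing solitary waves of nearby speeds is a classical device (see \cite{kpv,hmp}), and the peakons $ce^{-|x-ct|}$, which are too rough for Theorem \ref{main}, are related to one another by \eqref{scaling}. Bourgain and Li \cite{bl} use a localized Galilean boost for the Euler equations. In \cite{in}, \eqref{scaling} is used to normalize the time, though not to produce the second sequence.

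In section 2 we state the two results that we quote, local existence and the Kato--Ponce inequality, and derive the standard $H^s$ bound. In section 3 we define the solutions, and in section 4 we locate their momentum. Section 5 completes the proof of Theorem \ref{main}.

\section{Local well-posedness}

We write $D^\sigma=(1-\p_x^2)^{\sigma/2}$ and $\|f\|_{H^\sigma}=\|D^\sigma f\|_{L^2}$. The following is the existence theorem of \cite{lo}, together with the continuation criterion proved there (Theorem 6.2). Negative times are covered by \eqref{scaling} with $\lambda=-1$.

\begin{theorem}[Li--Olver]\label{lwp}
Let $r>3/2$ and $u_0\in H^r$. Then \eqref{CH}--\eqref{data} has a unique maximal solution $u\in C(I;H^r)\cap C^1(I;H^{r-1})$, where $I\ni0$ is an open interval. Near a finite endpoint of $I$ the norm $\|u(t)\|_{C^1}$ is unbounded.
\end{theorem}

We apply it with $r=s+3$, so that all the computations below are classical.

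\begin{proposition}\label{apriori}
Given $s>3/2$ and $R>0$, there are $T_0,M>0$ with the following property. If $u_0\in H^{s+3}$ and $\|u_0\|_{H^s}\le R$, then $[-T_0,T_0]\subset I$, and for $|t|\le T_0$
\begin{equation}\label{bounds}
\|u(t)\|_{H^s}\le2R,\qquad |u|+|\p_xu|+|\p_tu+u\p_xu|\le M.
\end{equation}
\end{proposition}

\begin{proof}
Put $G=\p_tu+u\p_xu$. Since $H^{s-1}$ is an algebra, \eqref{CH} gives $\|G\|_{H^s}\lesssim\|u\|_{H^s}^2$. Integrating by parts, we find
\[
\frac12\frac{d}{dt}\|u\|_{H^s}^2
=\int_\rr\Big(D^sG-[D^s,u]\p_xu+\frac12\p_xu\,D^su\Big)D^su\,dx.
\]
By the embedding $H^{s-1}\subset L^\infty$ and the Kato--Ponce inequality \cite{kp},
\[
\|[D^s,f]g\|_{L^2}\lesssim\|f\|_{H^s}\|g\|_{L^\infty}+\|\p_xf\|_{L^\infty}\|g\|_{H^{s-1}},
\]
the integral is at most $c_s\|u\|_{H^s}^3$ in absolute value. Set $T_0=1/(2c_sR)$. For $t\in I$ with $|t|\le T_0$ we get $\|u(t)\|_{H^s}\le R/(1-c_sR|t|)\le2R$, and the pointwise bound follows from the same embedding. By Theorem \ref{lwp}, $I$ has no endpoint in $[-T_0,T_0]$.
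\end{proof}

\section{Construction of the solutions}

The next lemma will give the size of both the bump and the test function.

\begin{lemma}\label{dilation}
Let $g=h^{(k)}$, where $h\in C_0^\infty(\rr)$ and $k\ge0$ is an integer. If $\sigma+k>-1/2$, then $\|g(nx)\|_{H^\sigma}\lesssim n^{\sigma-1/2}$ for $n\ge1$.
\end{lemma}

\begin{proof}
A change of variables gives
\[
\|g(nx)\|_{H^\sigma}^2=\frac{n^{2\sigma-1}}{2\pi}\int_\rr(n^{-2}+\xi^2)^\sigma\,\xi^{2k}\,|\widehat h(\xi)|^2\,d\xi.
\]
The factor $(n^{-2}+\xi^2)^\sigma$ is at most $(1+\xi^2)^\sigma$ if $\sigma\ge0$, and at most $|\xi|^{2\sigma}$ if $\sigma<0$. In both cases the resulting integral is finite.
\end{proof}

From now on $s$ and $B$ are fixed. Let $R$ bound the $H^s$ norm on $B$, and let $T_0$ and $M$ be given by Proposition \ref{apriori}. Fix $\theta\in C_0^\infty(-3,3)$ equal to $1$ on $[-2,2]$, and $\psi\in C_0^\infty(-1,1)$ with $\psi\ge0$ and $\int\psi=1$.

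\medskip\noindent{\bf The background.}
By density, $B$ contains some $\varphi_0\in C_0^\infty(\rr)$. Since CH is translation invariant, we may translate $B$ and assume that $\varphi_0=0$ on $[-1,1]$. Fix $a>0$ so small that $\varphi=\varphi_0+ae^x\theta$ lies in $B$. Then
\begin{equation}\label{background}
\varphi(0)=a,\qquad \varphi-\varphi''=0\ \text{ on }[-1,1].
\end{equation}
Thus near the origin $\varphi$ has positive velocity and no momentum.

\medskip\noindent{\bf The first sequence.}
For $n\ge6$ let $u_n$ be the CH solution with initial value
\begin{equation}\label{un}
u_n(0)=\varphi+b\,n^{5/2-s}D^{-2}[\psi(nx)]\in H^{s+3}.
\end{equation}
Because $s>3/2$, Lemma \ref{dilation} applies with $\sigma=s-2$ and $k=0$. It bounds the $H^s$ norm of the second term by $C_0b$, with $C_0$ independent of $n$. Fix $b>0$ so small that $B$ contains the ball of radius $2C_0b$ about $\varphi$. Then $u_n(0)\in B$, so every $u_n$ satisfies \eqref{bounds}. Also, $D^{-2}$ is convolution with the positive function $\frac12e^{-|x|}$, and therefore
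\begin{equation}\label{initial-speed}
u_n(0,0)\ge a.
\end{equation}

\medskip\noindent{\bf The second sequence.}
By \eqref{scaling}, the function
\begin{equation}\label{vn}
v_n(x,t)=\lambda_nu_n(x,\lambda_nt),\qquad\lambda_n=1-n^{-1/2},
\end{equation}
is also a CH solution for $|t|\le T_0$, and $\|v_n(t)\|_{H^s}\le2R$.

\section{Locating the momentum}

Let $m_n=D^2u_n$, and let $\eta_n$ be the flow of $u_n$, that is,
\[
\p_t\eta_n(y,t)=u_n(\eta_n(y,t),t),\qquad\eta_n(y,0)=y.
\]
The bump follows the path $q_n(t)=\eta_n(0,t)$, in the following sense.

\begin{proposition}\label{momentum}
Let $T=\min\{T_0,\frac1{2M},\frac a{2M}\}$. For $|t|\le T$ we have
\begin{gather}
\frac a2\le q_n'(t)\le M,\label{speed}\\
m_n(x,t)=0\quad\text{if}\quad\frac2n\le|x-q_n(t)|\le\frac12,\label{gap}\\
\int_{|x-q_n(t)|\le2/n}m_n(x,t)\,dx\ge\frac b2\,n^{3/2-s}.\label{mass}
\end{gather}
\end{proposition}

\begin{proof}
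Along the path, $q_n'=u_n$ and $q_n''=\p_tu_n+u_n\p_xu_n$. Both are bounded by $M$, and $q_n'(0)\ge a$ by \eqref{initial-speed}. This gives \eqref{speed}.

Next, $\p_y\eta_n=\exp\int_0^t\p_xu_n(\eta_n(y,\tau),\tau)\,d\tau$ lies in $[\frac12,2]$, since $MT\le\frac12$. So $y\mapsto x=\eta_n(y,t)$ is a diffeomorphism of $\rr$, and
\begin{equation}\label{lipschitz}
\tfrac12|y|\le|x-q_n(t)|\le2|y|.
\end{equation}
Applying $D^2$ to \eqref{CH} gives $\p_tm_n+u_n\p_xm_n+2m_n\p_xu_n=0$. Hence $m_n(\eta_n,t)(\p_y\eta_n)^2$ has time derivative zero, which is a well-known conservation law of CH (see \cite{c}). If $|x-q_n(t)|\le\frac12$, then $|y|\le1$, and by \eqref{background} and \eqref{un} this law reads
\[
m_n(x,t)=b\,n^{5/2-s}\,\frac{\psi(ny)}{\p_y\eta_n(y,t)^2}.
\]
By \eqref{lipschitz}, $\psi(ny)$ vanishes when $|x-q_n(t)|\ge2/n$. This proves \eqref{gap}, and shows that the integral in \eqref{mass} equals
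\[
b\,n^{5/2-s}\int_\rr\frac{\psi(ny)}{\p_y\eta_n(y,t)}\,dy\ \ge\ \frac b2\,n^{3/2-s}.\qedhere
\]
\end{proof}

\section{Non-uniform dependence in $H^s(\rr)$}

We now prove Theorem \ref{main}, with $T$ as in Proposition \ref{momentum}. The bound \eqref{bounded} was obtained in section 3.

\medskip\noindent{\bf The distance at time zero.}
From \eqref{vn},
\[
\|u_n(0)-v_n(0)\|_{H^s}=n^{-1/2}\|u_n(0)\|_{H^s}\le Rn^{-1/2}.
\]
This proves \eqref{close}. It also shows that $v_n(0)\in B$ once $Rn^{-1/2}<C_0b$, and we discard the earlier terms.

\medskip\noindent{\bf The distance at time $t\ne0$.}
Fix an integer $k\ge s$ and let $\chi=(x^k\theta/k!)^{(k)}$. This function equals $1$ on $[-2,2]$ and vanishes outside $[-3,3]$. Given $0<|t|\le T$, put
\[
\chi_n(x)=\chi\big(n(x-q_n(t))\big).
\]
By Lemma \ref{dilation}, $\|\chi_n\|_{H^{2-s}}\le C_1n^{3/2-s}$, with $C_1$ independent of $n$ and $t$. Since $3/n\le1/2$, \eqref{gap} and \eqref{mass} give
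\[
\int_\rr D^2u_n(t)\,\chi_n\,dx\ge\frac b2\,n^{3/2-s}.
\]
On the other hand, $t-\lambda_nt=tn^{-1/2}$. So by \eqref{speed} every $x$ in the support of $\chi_n$ satisfies
\[
\frac{a|t|}{2\sqrt n}-\frac3n\ \le\ |x-q_n(\lambda_nt)|\ \le\ \frac{M|t|}{\sqrt n}+\frac3n.
\]
For large $n$ the left side exceeds $2/n$ and the right side is less than $1/2$. Then, by \eqref{gap}, $D^2v_n(t)=\lambda_nm_n(\lambda_nt)$ vanishes on the support of $\chi_n$. Therefore
\[
\frac b2\,n^{3/2-s}\le\int_\rr D^2\big[u_n(t)-v_n(t)\big]\chi_n\,dx
\le C_1n^{3/2-s}\,\|u_n(t)-v_n(t)\|_{H^s},
\]
which is \eqref{apart} with $c=b/(2C_1)$.

Finally, suppose that $0\in B$, and apply \eqref{scaling} to both sequences with a fixed $\lambda\in(0,1]$. The data stay in $B$ by convexity, while $T$ and $c$ become $T/\lambda$ and $\lambda c$. So $T$ may be taken as large as we wish. The proof of Theorem \ref{main} is complete. \hfill$\square$

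\medskip\noindent{\bf Remark.}
The same argument recovers, for CH, Inci's result \cite{in} that for each $\tau>0$ the map $S_\tau:u_0\mapsto u(\tau)$ is not uniformly continuous on any ball $B_0$ in its domain. By continuous dependence \cite{lo} and time reversibility, $S_\tau$ is a homeomorphism between open subsets of $H^s$. Let $B_1$ be the ball concentric with $B_0$ and of half its radius, and carry out the construction in a ball $B\subset S_\tau(B_1)$. For large $n$, both $f_n=u_n(-\tau)\in B_1$ and $\lambda_nf_n$ lie in $B_0$, and their distance tends to zero. Their images under $S_\tau$ are $u_n(0)$ and $\lambda_nu_n(-\tau n^{-1/2})$. The test above, with the times $0$ and $-\tau n^{-1/2}$ in place of $t$ and $\lambda_nt$, shows that these are at distance at least $c$ for large $n$.

\end{document}
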